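\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\sE}{\mathcal{E}}
\renewcommand{\phi}{\varphi}

\title{A martingale proof of the phase transition\\ for measure-valued SIR epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The measure-valued SIR epidemic in $\bR^d$, $d\le3$, is a super-Brownian
motion with drift $\theta$ that is killed at a rate equal to its own local
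time density $L$. Lalley, Perkins and Zheng proved that for $d=2,3$ a
critical value $\theta_c(d)\in(0,\infty)$ separates certain extinction from
possible survival, that for $d=1$ extinction is always certain, and that the
process always dies out locally. We give short proofs of all these
statements directly from the martingale problem. The existence of $\theta_c$
and its independence of the initial state come from the self-duality
\[
E_\mu \exp\{-\nu(L_\infty)\}=E_\nu \exp\{-\mu(L_\infty)\},
\]
which becomes an inequality when the two drifts differ. Survival for large
$\theta$ comes from a Peierls estimate for orthogonal martingales, and
extinction for small $\theta$ from one application of It\^o's formula. No
particle approximations and no couplings between epidemics are used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spatial epidemics and their martingale problem}

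In an SIR (susceptible--infected--recovered) epidemic nobody is infected
twice, so the infection uses up the population on which it depends.
\citet{L09} and \citet{LZ10} studied such epidemics on a lattice of large
villages. They found that near criticality the rescaled infected population
converges, for $d\le 3$, to a measure-valued process of the following kind.

Let $d\le3$, let $\theta\in\bR$, and let $\mu$ be a finite measure on
$\bR^d$. Let $X=(X_t)_{t\ge0}$ be a weakly continuous process of finite
measures whose occupation measure $R_t=\int_0^tX_s\,ds$ has a jointly
continuous density $L_t(x)$, the \emph{local time density}. We call $X$ a
\emph{spatial epidemic} with \emph{transmission rate} $\theta$ and
\emph{initial state} $\mu$ if, for all $\phi\in C_c^2(\bR^d)$,
\begin{equation}\label{MP}
X_t(\phi)=\mu(\phi)+\int_0^tX_s\bigl(\half\Delta\phi+\theta\phi-L_s\phi\bigr)\,ds
+M_t(\phi),
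\end{equation}
where $M(\phi)$ is a continuous martingale started at $0$ with
$[M(\phi)]_t=R_t(\phi^2)$. Without the killing term $L_s\phi$, this is the
martingale problem for super-Brownian motion with drift $\theta$.

\subsection{Main results}

We say that $X$ \emph{survives} if $X_t\ne0$ for all $t$, and that it
\emph{dies out} if $X_t=0$ for all large $t$. Let $p_t$ be the Brownian
transition density, and put $q_t=\int_0^tp_s\,ds$.

\begin{dfn}
A finite measure $\mu$ is \emph{admissible} if it has compact support and
$\mu*q_t(x)$ is continuous in $(t,x)\in[0,\infty)\times\bR^d$.
\end{dfn}

This is Assumption~1.1 of \citet{LPZ}, a paper we refer to as LPZ. Every
measure with a bounded, compactly supported density is admissible. Our
purpose is to give a short proof of the main theorem of LPZ (their
Theorem~1.2), which settled a conjecture of \citet{MT11}.

\begin{thm}\label{thm:main}
For $d=2$ and $d=3$ there is a number $\theta_c(d)\in(0,\infty)$ such that,
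for every spatial epidemic $X$ with transmission rate $\theta$ and admissible
initial state $\mu\neq0$:
\begin{itemize}
\item[\textup{(a)}] $X$ dies out almost surely if $\theta<\theta_c(d)$;
\item[\textup{(b)}] $X$ survives with positive probability if
$\theta>\theta_c(d)$.
\end{itemize}
For $d=1$, a spatial epidemic dies out almost surely, for every $\theta$ and
every finite initial state.
\end{thm}

One of our lemmas also yields their second result (their Theorem~1.3).

\begin{thm}\label{thm:local}
For every spatial epidemic $X$ and every compact set $A\subset\bR^d$, almost
surely $X_t(A)=0$ for all large $t$.
\end{thm}

\subsection{Proof strategy and heuristics}

For $d=2,3$ there are three things to prove.

The first is that the possibility of survival is monotone in $\theta$ and
does not depend on $\mu$. In a discrete epidemic the individuals who are ever
infected form a percolation cluster. The quantity
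$E_\mu\exp\{-\nu(L_\infty)\}$ corresponds to the probability that two sets of
individuals are not connected, so it should be symmetric in $\mu$ and $\nu$.
To prove this we take two independent epidemics and use the local time of
each as a test function for the other. The Laplacian terms cancel, and what
remains is an identity between two exponential martingales. If the
transmission rates differ, one extra term appears, and its sign gives the
monotonicity.

The second is survival for large $\theta$. After rescaling, the final local
time $u=L_\infty$ of an epidemic that has died out satisfies
\[
\half\Delta u+u-\half u^2+\mu=\text{small noise}.
\]
The zero solution of this Fisher--KPP equation is unstable. We use this to
show that if $u$ has small mass in a ball where the noise is small, then $u$
and $\mu$ both have small mass in a larger ball. On extinction $u$ is small
near infinity, and smallness spreads from there along any path of balls with
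small noise. Such a path therefore cannot reach the initial mass. But the
martingales attached to disjoint balls are orthogonal, and a Peierls argument
shows that such a path is likely to exist.

The third is extinction for small $\theta$. By time $t$ the drift has created
mass $\theta\|L_t\|_1$ and the killing has removed mass $\half\|L_t\|_2^2$.
Branching makes the local time clump, so that on average the second quantity
is at least a fixed multiple of $\|L_t\|_1$, up to an additive constant. For
small $\theta$ this bounds $E\|L_\infty\|_1$.

\subsection{Relations with earlier work}

LPZ obtain their comparison principles by coupling discrete epidemics and
passing to the limit. They prove survival by repeatedly stopping and
restarting the process, which requires uniform regularity estimates for
super-Brownian motion and tail bounds for the maximum of its local time. They
prove extinction by a subcritical branching scheme adapted from \citet{MT94},
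and local extinction by means of the historical process. None of these steps
is needed here. We do keep several of their ideas, with proofs: the
construction in Section~\ref{sec:exist}, the identity \eqref{IMP} and the
test function of Lemma~\ref{lem:weak}, the outline of the argument for $d=1$,
and the use of scaling and planar site percolation for survival.

\citet{MT11} prove comparison theorems for the total occupation measure of a
related reaction--diffusion system. They too use discrete approximations, and
they mention Laplace functionals as another possible route. For range-$R$
bond percolation, lattice counterparts of the bounds $\theta_c>0$ and
$\theta_c<\infty$ are due to \citet{FP16} and \citet{H23}. Like our
Section~\ref{sec:ext}, the first of these compares the mean gain and the mean
loss of mass. \citet{Q26} has simplified the second, using two moments of a
branching random walk. His argument is a block construction with restarts,
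and it concerns the lattice model.

The self-duality is analogous to that of the KPP equation with branching
noise [\citet{HT04}]. A formal symmetry of the same kind is known in the
field theory of dynamic percolation [see \citet{JT05}]. We know of no earlier
proof of it for \eqref{MP}. The measures $\nu_{\vep,n}$ of
Section~\ref{sec:univ} play the role of the ghost field in percolation
[\citet{AB87}]. Lemma~\ref{lem:tanaka} is a localized Tanaka formula [compare
\citet{AL92}], and the inverse-square barrier in Lemma~\ref{lem:hit} is of
the type used by \citet{I88} and \citet{DIP89}.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} collects consequences of the martingale problem.
Section~\ref{sec:local} proves Theorem~\ref{thm:local} and the case $d=1$ of
Theorem~\ref{thm:main}. Section~\ref{sec:dual} shows that a critical value
exists in $[-\infty,\infty]$. It is shown to be less than $\infty$ in
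Section~\ref{sec:surv} and positive in Section~\ref{sec:ext}.

\textit{Standing notation.} We write $\mu(f)=\int f\,d\mu$, $|\mu|=\mu(1)$,
$\la f,g\ra=\int fg\,dx$ and $\theta^+=\max(\theta,0)$. The open ball of
radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. A spatial subscript
denotes translation: $f_z(x)=f(x-z)$. The function $\rho_\vep$ is a smooth,
even probability density supported in $B_\vep$. The increasing limits of
$R_t$ and $L_t$ are $R_\infty$ and $L_\infty$.

\textit{Conventions.} The constant $C$ may change from line to line. Symbols
introduced inside a proof have that meaning only there.

\section{Preliminaries on the epidemic processes}\label{sec:prelim}

\subsection{Existence and uniqueness}\label{sec:exist}

The process is constructed from three standard results, which are used only
in this subsection.
\begin{itemize}
\item[(i)] Super-Brownian motion started from an admissible measure has a
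jointly continuous local time density [\citet{S89}], and each $R_t$ has
compact support [\citet{P02}, Section~III.1].
\item[(ii)] If $\theta-L_s(x)$ in \eqref{MP} is replaced by a bounded
predictable functional $b(s,X,x)$, there is exactly one solution in law. On
$[0,t]$ its density with respect to driftless super-Brownian motion is the
stochastic exponential of $\int\!\!\int b\,dM$ [Dawson's Girsanov theorem;
\citet{P02}, Theorem~IV.1.6].
\item[(iii)] Suppose that $X$ solves \eqref{MP} with
$\int_0^tX_s(L_s\phi)\,ds$ replaced by $A_t(\phi)$, where $A$ is a continuous,
adapted, nondecreasing process of finite measures with $A_0=0$. Then $X$ can
be coupled below a super-Brownian motion with drift $\theta$ and the same
initial state [\citet{P02}, Proposition~IV.1.4].
\end{itemize}
Let $\mu$ be admissible, let $P^n$ be the law given by (ii) for
$b=\theta-\min(L,n)$, and let $\sigma_n$ be the first time that
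$\sup_xL_t(x)$ reaches $n$. The laws $P^m$, $m\ge n$, agree up to $\sigma_n$,
and $P^n(\sigma_n\le t)\to0$ by (i) and (iii). Their limit therefore solves
\eqref{MP}. Conversely, any solution has law $P^n$ up to $\sigma_n$, and
$\sigma_n\to\infty$ by (i) and (iii). So for admissible $\mu$ the spatial
epidemic exists and has a unique law $P^\theta_\mu$. Under this law,
$L_t\in C_c(\bR^d)$ for all $t$.

\subsection{Two forms of the martingale problem}

In Section~\ref{sec:surv} we shall need \eqref{MP} with
$[M(\phi)]_t=\gamma R_t(\phi^2)$, for a \emph{branching rate} $\gamma>0$. We
allow this in the present section; elsewhere $\gamma=1$ unless stated
otherwise.

Since $X_s(dx)\,ds=d_sL_s(x)\,dx$ and $L$ is continuous, \eqref{MP} can be
written as
\begin{equation}\label{IMP}
X_t(\phi)=\mu(\phi)+\la L_t,\half\Delta\phi+\theta\phi\ra
-\half\la L_t^2,\phi\ra+M_t(\phi).
\end{equation}
Let $\phi$ increase to $1$ through cutoff functions whose Laplacians tend
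uniformly to $0$. The killing term converges monotonically, and we obtain
\eqref{IMP} for $\phi=1$, with a local martingale $M(1)$. Hence
$e^{-\theta t}|X_t|$ is a nonnegative supermartingale. In particular $0$ is
absorbing, so almost surely $X$ either survives or dies out. Also
$E|R_t|<\infty$, so $M(\phi)$ extends to a square integrable martingale for
every bounded Borel $\phi$, with
\begin{equation}\label{cov}
[M(\phi),M(\psi)]_t=\gamma R_t(\phi\psi).
\end{equation}
Taking expectations in \eqref{IMP} with $\phi=1$ gives
\begin{equation}\label{balance}
\half E\|L_t\|_2^2\le|\mu|+\theta E|R_t|.
\end{equation}
The usual approximation [as in \citet{P02}, Proposition~II.5.7] extends
\eqref{MP} to time-dependent test functions of class $C_b^{1,2}$, with
$\partial_s\phi$ added to the drift.

\begin{lemma}\label{lem:exp}
Let $\gamma=1$ and $T\ge0$. Let $V$ and $k$ be nonnegative functions on
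$[T,\infty)\times\bR^d$, with $V\in C^{1,2}_b$ and $k$ bounded and Borel. Put
$W_t=X_t(V_t)+\int_T^tX_s(k_s)\,ds$. Then
\[
1-e^{-W_t}-\int_T^te^{-W_s}
X_s\bigl(\partial_sV_s+\half\Delta V_s+\theta V_s-\half V_s^2+k_s\bigr)\,ds,
\qquad t\ge T,
\]
is a supermartingale.
\end{lemma}

\begin{proof}
By It\^o's formula this process is a martingale minus the increasing process
$\int_T^te^{-W_s}X_s(L_sV_s)\,ds$, which is integrable by \eqref{balance}.
\end{proof}

\subsection{Upper bounds for the local time}

The next two lemmas come from discarding $X_t(\phi)\ge0$ in \eqref{IMP} and
using $Ca-\half a^2\le\half C^2$.

\begin{lemma}\label{lem:weak}
Let $\chi=\zeta^4$, where $\zeta\in C_c^\infty(\bR^d)$ and $0\le\zeta\le1$.
There is a constant $C=C(\zeta,\theta)$ such that for each $z$, almost
surely,
\begin{equation}\label{weak}
R_t(\chi_z)\le\mu(\chi_z)+C+M_t(\chi_z)\qquad\text{for all }t\ge0.
\end{equation}
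Consequently, if $0\le f(x)\le Ce^{-|x|}$, then
\begin{equation}\label{weak2}
\sup_zE R_\infty(f_z)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\half\Delta\chi+(\theta+1)\chi|\le C\zeta^2$. So \eqref{IMP} gives
\[
R_t(\chi_z)\le\mu(\chi_z)
+\int\bigl(C\zeta_z^2L_t-\half(\zeta_z^2L_t)^2\bigr)\,dx+M_t(\chi_z).
\]
The integrand is at most $\half C^2$ and vanishes off the support of
$\zeta_z$. This proves \eqref{weak}. Taking expectations, with $\zeta=1$ on
$B_1$, gives $\sup_zER_\infty(B_1(z))<\infty$, and \eqref{weak2} follows by
summation.
\end{proof}

For the rest of this section let $d=2$ or $3$. Put
$g=\int_0^\infty e^{-t}p_t\,dt$. This function is positive, is smooth away
from $0$, has integral $1$, and satisfies $\half\Delta g=g-\delta_0$. Its
Fourier transform is $(1+|k|^2/2)^{-1}$, so $g\in L^2(\bR^d)$. Fix an even
$\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$, and
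put
\[
G=\zeta^4g.
\]

\begin{lemma}\label{lem:tanaka}
There is a constant $K=K(d,\theta)\ge1$, not depending on $\gamma$, such that
the following statements hold whenever $\mu(dx)\le\frac14\,dx$.
\begin{itemize}
\item[\textup{(a)}] $EL_\infty(x)\le K+1$ for all $x$. Hence, for
$0\le t\le\infty$, the map $h\mapsto M_t(h)$ extends to a bounded linear map
from $L^2(\bR^d)$ to $L^2(P)$, and $M_t(h)\to M_\infty(h)$ almost surely.
\item[\textup{(b)}] For each $x$, almost surely,
\begin{equation}\label{tanaka}
L_\infty(x)\le v(x)+M_\infty(G_x),\qquad\text{where}\quad
v(x)=\tfrac14+K\min\bigl\{1,R_\infty(B_1(x))^{1/2}\bigr\}.
\end{equation}
\item[\textup{(c)}] $EL_\infty(x)^2\le 2(K+1)^2+2\gamma(K+1)\|G\|_2^2$ for
all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
In the sense of distributions, $\half\Delta G+\theta G=H-\delta_0$, where
\[
H=(1+\theta)\zeta^4g+\nabla(\zeta^4)\cdot\nabla g+\half g\,\Delta(\zeta^4).
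\]
Since $|\nabla g|\le Cg$ on the support of $\nabla\zeta$, we have
$|H|\le C\zeta^2g$. Therefore, for $\ell\ge0$,
\[
H\ell-\half G\ell^2\le g\bigl(C\zeta^2\ell-\half(\zeta^2\ell)^2\bigr)
\le C'g\ind_{B_1}\min(\ell,1).
\]
Using $\|g\|_1=1$ for one bound and the Cauchy--Schwarz inequality for the
other, we find a $K$ such that the continuous function
$F_t(x)=\la L_t,H_x\ra-\half\la L_t^2,G_x\ra$ satisfies
\[
F_t(x)\le K\min\bigl\{1,R_\infty(B_1(x))^{1/2}\bigr\}.
\]
Now apply \eqref{IMP} to the nonnegative test function $(G*\rho_\vep)_x$,
whose integral is at most $1$:
\begin{equation}\label{tanakaeps}
\rho_\vep*L_t(x)\le\tfrac14+\rho_\vep*F_t(x)+M_t\bigl((G*\rho_\vep)_x\bigr).
\end{equation}
Taking expectations and using Fatou's lemma, we get $EL_t(x)\le K+1$ for all
$t$ and $x$. Then $EM_t(h)^2\le\gamma(K+1)\|h\|_2^2$, which proves (a). Since
$G*\rho_\vep\to G$ in $L^2$, we may let $\vep\to0$ in \eqref{tanakaeps}, and
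then $t\to\infty$. This gives (b), and (c) follows from (a) and (b).
\end{proof}

\section{Local extinction and its consequences}\label{sec:local}

In this section $d\le3$, and $\mu$ is any finite measure.

\subsection{A hitting estimate}

\begin{lemma}\label{lem:hit}
There is a constant $C=C(d,\theta)$ with the following property. Let
$D\subseteq\bR^d$ be open, and let $D'=\{x:\operatorname{dist}(x,D)<1\}$.
Then for every $T\ge0$ and every stopping time $\tau$ with
$T\le\tau\le\infty$,
\[
P\bigl(X_t(D)>0\text{ for some }t\in(T+1,\tau)\bigr)
\le C\,E\int_T^\tau X_s(D')\,ds.
\]
\end{lemma}

\begin{proof}
By mollifying an indicator function, choose a smooth
$a:[T,\infty)\times\bR^d\to[0,1]$ such that $a=0$ on $[T+1,\infty)\times D$,
and $a=1$ when $t=T$ or $\operatorname{dist}(x,D)\ge3/4$. Its first and
second derivatives can be bounded by a constant depending only on $d$. For
$0<\vep\le1$, and a constant $A$ to be chosen, put
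\[
f=(a+\vep)^{-1},\qquad V=A\bigl(f^2-(1+\vep)^{-2}\bigr),\qquad
k=\vep^{-4}\ind_{[T+1,\infty)\times D}.
\]
Then $V\ge0$, $V_T=0$ and $k\le f^4$. Since $f\ge\frac12$, we have
\[
\partial_tV+\half\Delta V+\theta V\le C_1Af^4
\qquad\text{and}\qquad V^2\ge A^2\bigl(\half f^4-1\bigr),
\]
with $C_1=C_1(d,\theta)$. Fix $A>0$ with $A^2/4\ge C_1A+1$. As $V$ and $k$
vanish in a neighborhood of the complement of $D'$, it follows that
\[
\partial_tV+\half\Delta V+\theta V-\half V^2+k\le\half A^2\ind_{D'}.
\]
By Lemma~\ref{lem:exp} and optional stopping,
\[
E\Bigl[1-\exp\Bigl\{-\int_T^{t\wedge\tau}X_s(k_s)\,ds\Bigr\}\Bigr]
\le\half A^2\,E\int_T^\tau X_s(D')\,ds.
\]
Let $t\to\infty$ and then $\vep\to0$. The left side tends to the probability
that $X_s(D)$ has positive integral over $(T+1,\tau)$. Because $D$ is open,
$s\mapsto X_s(D)$ is lower semicontinuous, so this is the probability in the
statement.
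\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take for $D$ a ball containing the compact set, and take $\tau=\infty$. By
\eqref{weak2}, $ER_\infty(D')<\infty$. So the bound in Lemma~\ref{lem:hit}
tends to $0$ as $T\to\infty$.
\end{proof}

\begin{cor}\label{cor:surv}
The events $\{X\text{ survives}\}$, $\{|R_\infty|=\infty\}$ and
$\{|X_t|\to\infty\}$ coincide almost surely.
\end{cor}

\begin{proof}
Clearly the third event implies the second, and the second implies the first.
Apply Lemma~\ref{lem:hit} with $D=\bR^d$ and
$\tau=\inf\{t\ge T:|R_t|-|R_T|\ge\delta\}$. This gives
\[
P\bigl(X\text{ survives},\ |R_\infty|-|R_T|<\delta\bigr)\le C\delta.
\]
Letting $T\to\infty$ and then $\delta\to0$, we see that the first event
implies the second.

Next take $T=0$, $k=0$ and $V\equiv\lambda=2\theta^++2$ in
Lemma~\ref{lem:exp}. As $\theta\lambda-\half\lambda^2\le-\lambda$, the process
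\[
1-e^{-\lambda|X_t|}+\lambda\int_0^t|X_s|e^{-\lambda|X_s|}\,ds
\]
is a nonnegative supermartingale. Hence the integral has a finite limit, and
$|X_t|$ has a limit in $[0,\infty]$. If the latter is finite, then $|X_t|$ is
bounded, and so $|R_\infty|<\infty$. Thus the second event implies the third.
\end{proof}

\subsection{Extinction in dimension one}

\begin{prop}\label{prop:d1}
If $d=1$, then $X$ dies out almost surely.
\end{prop}

\begin{proof}
Let $A_n$ be the event that $X_2$ is supported in $[-n,n]$.
Lemma~\ref{lem:hit} with $T=0$ and $\tau=3$ gives
$P(A_n^c)\le C\,ER_3(\{|x|>n-1\})$, which tends to $0$. Fix $n$.

Let $w(x)=1/\cosh x$ and $c=\theta^++1$. Since $w''\le w$, the process
$e^{-ct}X_t(w_z)$ is a supermartingale. Conditioning at time $2$ gives
$E[X_t(w_z);A_n]\le Ce^{ct-|z|}$ for $t\ge2$. Integrate in time and combine
the result with \eqref{weak2}:
\[
E\bigl[R_t(w_z)-R_2(w_z);A_n\bigr]\le C\min\bigl\{1,e^{ct-|z|}\bigr\}.
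\]
Integrating over $z$, we get $E[\,|R_t|-|R_2|;A_n]\le Ct$. By Fatou's lemma,
$\liminf_{t\to\infty}|R_t|/t<\infty$ almost surely on $A_n$. On survival,
however, $|R_t|/t\to\infty$ by Corollary~\ref{cor:surv}.
\end{proof}

\section{Self-duality and the critical value}\label{sec:dual}

From now on $d=2$ or $3$.

\subsection{A duality inequality}

We first record that an additional killing rate $f$ can be introduced by a
change of measure, and that the usual first moment bound then still holds.

\begin{lemma}\label{lem:tilt}
Let $\mu$ be admissible, let $f\ge0$ be bounded and Borel, and put
$\sE_t=\exp\{-M_t(f)-\half R_t(f^2)\}$. Then for all $t$ and $x$,
\[
E^\theta_\mu\,\sE_t=1\qquad\text{and}\qquad
E^\theta_\mu[\sE_tL_t(x)]\le e^{\theta^+t}\,\mu*q_t(x).
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be smooth and bounded, with bounded derivatives. Fix $u$, and
put $\psi_s=e^{\theta(u-s)}p_{u-s}*\phi$ for $s\le u$. By It\^o's formula the
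nonnegative process $\sE_sX_s(\psi_s)$ has drift
$-\sE_sX_s((L_s+f)\psi_s)\le0$. Hence
$E[\sE_uX_u(\phi)]\le e^{\theta u}\mu(p_u*\phi)$. Since $\sE$ is a
supermartingale, every stopping time $\sigma\le t$ satisfies
\begin{equation}\label{tilt}
E[\sE_\sigma R_\sigma(\phi)]=\int_0^tE[\sE_\sigma X_u(\phi);u<\sigma]\,du
\le\int_0^tE[\sE_uX_u(\phi)]\,du\le e^{\theta^+t}\mu(q_t*\phi).
\end{equation}
Take $\sigma=t$ and $\phi=(\rho_\vep)_x$, and let $\vep\to0$. Fatou's lemma
and the continuity of $L_t$ and $\mu*q_t$ give the second claim.

For the first, take $\phi=1$ and $\sigma=t\wedge\inf\{u:|R_u|\ge n\}$. Then
$E\sE_\sigma=1$ by Novikov's criterion, and $E[\sE_\sigma;\sigma<t]\le C/n$
by \eqref{tilt}. So $1-C/n\le E\sE_t\le1$ for every $n$.
\end{proof}

\begin{prop}\label{prop:dual}
If $\mu$ and $\nu$ are admissible and $\theta\le\theta'$, then
\begin{equation}\label{dualineq}
E^\theta_\mu\,e^{-\nu(L_\infty)}\ge E^{\theta'}_\nu e^{-\mu(L_\infty)}.
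\end{equation}
Consequently
\begin{equation}\label{dual}
E^\theta_\mu\,e^{-\nu(L_\infty)}=E^{\theta}_\nu\,e^{-\mu(L_\infty)},
\end{equation}
and this quantity is nonincreasing in $\theta$.
\end{prop}

\begin{proof}
Let $X$ and $X'$ be independent, with laws $P^\theta_\mu$ and
$P^{\theta'}_\nu$. Primes will mark the objects that belong to $X'$. Fix two
times $s$ and $t$, and write $\ell=L_s$ and $\ell'=L'_t$. Both are nonnegative
elements of $C_c(\bR^d)$. By independence we may condition on $X'$ and use
$\rho_\vep*\ell'$ as a test function for $X$, and vice versa. Then
\eqref{IMP} gives
\begin{align*}
(X_s-\mu-M_s)(\rho_\vep*\ell')+\half\la \ell^2,\rho_\vep*\ell'\ra
&=\half\la \ell,\Delta\rho_\vep*\ell'\ra+\theta\la \ell,\rho_\vep*\ell'\ra,\\
(X'_t-\nu-M'_t)(\rho_\vep*\ell)+\half\la \ell'^{\,2},\rho_\vep*\ell\ra
&=\half\la \ell',\Delta\rho_\vep*\ell\ra+\theta'\la \ell',\rho_\vep*\ell\ra.
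\end{align*}
Since $\rho_\vep$ is even, the second right side exceeds the first by
$(\theta'-\theta)\la \ell,\rho_\vep*\ell'\ra\ge0$. As $\vep\to0$ the test
functions converge uniformly, so the left sides converge in probability.
Thus, almost surely,
\[
X_s(\ell')-\mu(\ell')-M_s(\ell')+\half\la \ell^2,\ell'\ra
\le X'_t(\ell)-\nu(\ell)-M'_t(\ell)+\half\la \ell'^{\,2},\ell\ra .
\]
The killing term on each side is half the quadratic variation of the
martingale on the other side. So if we put
\[
\sE=\exp\bigl\{-M_s(\ell')-\half\la \ell,\ell'^{\,2}\ra\bigr\},\qquad
\sE'=\exp\bigl\{-M'_t(\ell)-\half\la \ell',\ell^2\ra\bigr\}
\]
and discard $X_s(\ell')\ge0$, we obtain
\[
\sE'e^{-\nu(\ell)}\ \ge\ \sE\,e^{-\mu(\ell')-X'_t(\ell)}
\ \ge\ \sE\,e^{-\mu(\ell')}-\sE\,X'_t(\ell).
\]
Take expectations, conditioning on $X$ on the left and on $X'$ on the right.
By Lemma~\ref{lem:tilt},
\[
E\,e^{-\nu(L_s)}\ge E\,e^{-\mu(L'_t)}-e^{\theta^+s}\,EX'_t(\mu*q_s).
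\]
The function $\mu*q_s$ is bounded and has Gaussian decay. Hence
$\int_0^\infty EX'_t(\mu*q_s)\,dt<\infty$ by \eqref{weak2}, and the last term
tends to $0$ along some sequence $t\to\infty$. Passing to this limit and then
letting $s\to\infty$ proves \eqref{dualineq}.

For $\theta=\theta'$ we may exchange $\mu$ and $\nu$, which gives
\eqref{dual}. Applying \eqref{dual} to the right side of \eqref{dualineq}
gives the monotonicity.
\end{proof}

\subsection{Universality of the critical value}\label{sec:univ}

Write $\Pi(\theta,\mu)=P^\theta_\mu(X\text{ survives})$.

\begin{prop}\label{prop:univ}
For admissible $\mu\ne0$, the function $\theta\mapsto\Pi(\theta,\mu)$ is
nondecreasing, and the set of $\theta$ at which it is positive does not
depend on $\mu$.
\end{prop}

\begin{proof}
For $0<\vep\le\frac14$ let $\nu_{\vep,n}(dx)=\vep\ind_{B_n}(x)\,dx$. By
Corollary~\ref{cor:surv} and \eqref{dual},
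\begin{equation}\label{Pi}
\Pi(\theta,\mu)
=\lim_{\vep\to0}\lim_{n\to\infty}E^\theta_\mu\bigl[1-e^{-\vep R_\infty(B_n)}\bigr]
=\lim_{\vep\to0}\lim_{n\to\infty}E^\theta_{\nu_{\vep,n}}\bigl[1-e^{-\mu(L_\infty)}\bigr].
\end{equation}
So Proposition~\ref{prop:dual} gives the monotonicity.

Fix $\theta$, and put $m_{\vep,n}(x)=E^\theta_{\nu_{\vep,n}}L_\infty(x)$. By
Lemma~\ref{lem:tanaka}(a), $m_{\vep,n}\le K+1$. Applying \eqref{dual} to
$a\mu$ gives
\[
\mu(m_{\vep,n})=\lim_{a\downarrow0}\frac1a\,
E^\theta_{a\mu}\bigl[1-e^{-\vep R_\infty(B_n)}\bigr].
\]
This is nondecreasing in $\vep$ and in $n$. Translating $\mu$ by $y$ has the
effect of replacing $B_n$ by $B_n(-y)$, which lies between $B_{n-|y|}$ and
$B_{n+|y|}$. Therefore
\[
m(\mu)=\lim_{\vep\to0}\lim_{n\to\infty}\mu(m_{\vep,n})
\]
exists and is unchanged by translations of $\mu$. If $\mu'$ is also
admissible, bounded convergence shows that the same iterated limit of
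$\iint m_{\vep,n}(x+y)\,\mu(dx)\,\mu'(dy)$ equals both $|\mu'|\,m(\mu)$ and
$|\mu|\,m(\mu')$. Hence $m(\mu)=m_*|\mu|$, where $m_*$ depends only on
$\theta$ and $d$.

For any random variable $Z\ge0$, the inequalities
$Z/(1+Z)\le1-e^{-Z}\le Z$ and the Cauchy--Schwarz inequality give
\[
(EZ)^2\le E[1-e^{-Z}]\,E[Z+Z^2]\qquad\text{and}\qquad E[1-e^{-Z}]\le EZ.
\]
Take $Z=\mu(L_\infty)$ under $P^\theta_{\nu_{\vep,n}}$. By
Lemma~\ref{lem:tanaka}, $E[Z+Z^2]\le C(|\mu|+|\mu|^2)$, uniformly in $\vep$
and $n$. So \eqref{Pi} yields
\[
\frac{m_*^2\,|\mu|}{C(1+|\mu|)}\le\Pi(\theta,\mu)\le m_*|\mu|.
\]
Thus $\Pi(\theta,\mu)>0$ if and only if $m_*>0$.
\end{proof}

\section{Proof of survival when $d=2$ or $3$}\label{sec:surv}

\subsection{Scaled process}

If $X$ is a spatial epidemic with $\theta>0$, then the process
$\phi\mapsto\theta^{d/2-2}X_{t/\theta}(\phi(\sqrt\theta\,\cdot))$ has local
time density $\theta^{-1}L_{t/\theta}(x/\sqrt\theta)$. Substitution in
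\eqref{IMP} shows that it is an epidemic with transmission rate $1$ and
branching rate $\gamma=\theta^{d/2-3}$. This rate tends to $0$ as
$\theta\to\infty$. The admissible initial state
$\frac14\theta^2\ind\{|x|<\theta^{-1/2}\}\,dx$ becomes
$\frac14\ind_{B_1}dx$. So survival for large $\theta$ is a consequence of the
next proposition.

\begin{prop}\label{prop:surv}
Let $X$ have transmission rate $1$, branching rate $\gamma$ and initial state
$\mu=\frac14\ind_{B_1}dx$. Then $P(X\text{ survives})\to1$ as $\gamma\to0$.
\end{prop}

In the rest of this section $X$ is this process, and all constants depend
only on $d$. Let $K=K(d,1)$ and $v$ be as in Lemma~\ref{lem:tanaka}. Let
$\xi(x)$ be a jointly measurable version of $M_\infty(G_x)$, which is
continuous in $x$ as an element of $L^2(P)$.

\subsection{Propagation of smallness}

Let $\phi(x)=\bigl((n^2-|x|^2)^+\bigr)^n$, where $n\ge16$ is an integer. In
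$B_n$,
\[
\frac{\Delta\phi}{\phi}
=\frac{n\bigl[4(n-1)|x|^2-2d(n^2-|x|^2)\bigr]}{(n^2-|x|^2)^2}.
\]
This is at least $-8/n$ for $|x|\le n/2$, and at least
$n(n-7)/\bigl(4(n-|x|)^2\bigr)$ for $n/2\le|x|<n$. We can therefore fix $n$
so large that
\begin{equation}\label{phi}
\Delta\phi\ge-\half\phi\ \text{ on }\bR^d,\qquad
\Delta\phi\ge2K\phi\ \text{ off }B_{n-3},\qquad
\phi\ge4\ \text{ on }B_{n-1}.
\end{equation}
Put $\delta=(4K)^{-2}$. We regard $\bZ^2$ as a subset of $\bR^d$, and call a
site $z\in\bZ^2$ \emph{good} if
\[
\half\la\xi^2,\phi_z\ra+|M_\infty(\phi_z)|\le\delta,
\]
and \emph{bad} otherwise.

\begin{lemma}\label{lem:prop}
Almost surely on the event that $X$ dies out, every good site $z$ has the
following property:
\[
R_\infty(B_{n-2}(z))\le\delta\quad\Longrightarrow\quad
(\mu+R_\infty)(B_{n-1}(z))\le\delta.
\]
\end{lemma}

\begin{proof}
Write $u=L_\infty$. By \eqref{tanaka} we have, almost everywhere,
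$u^2\le uv+u\xi\le uv+\half u^2+\half\xi^2$, that is,
$\half u^2\le uv+\half\xi^2$. Let $t\to\infty$ in \eqref{IMP}, with test
function $\phi_z$. Since $X$ dies out and $z$ is good,
\begin{equation}\label{subsol}
\mu(\phi_z)+\la u,\half\Delta\phi_z+(1-v)\phi_z\ra
\le\half\la\xi^2,\phi_z\ra-M_\infty(\phi_z)\le\delta.
\end{equation}
Suppose that $R_\infty(B_{n-2}(z))\le\delta$. Then
$v\le\frac14+K\sqrt\delta=\frac12$ on $B_{n-3}(z)$, while $v\le\frac14+K$
everywhere. Using the first inequality of \eqref{phi} inside $B_{n-3}(z)$ and
the second outside it, we get
\[
\half\Delta\phi_z+(1-v)\phi_z\ge\tfrac14\phi_z\ge\ind_{B_{n-1}(z)}.
\]
Inserting this in \eqref{subsol} proves the lemma.
\end{proof}

\subsection{Percolation probability estimates}

\begin{lemma}\label{lem:bad}
There is a constant $C$ with the following property. If $F\subset\bZ^2$
consists of $k$ sites at mutual distances at least $2n+4$, then
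\[
P(\text{every site of $F$ is bad})\le(C\gamma)^k.
\]
\end{lemma}

\begin{proof}
We first bound the noise near a site by a sum of squares of martingales.
Choose $\chi$ as in Lemma~\ref{lem:weak} with
$\ind_{B_{n+1}}\le\chi\le\ind_{B_{n+2}}$, and let $(e_j)_{j\ge3}$ be an
orthonormal basis of $L^2(B_n)$. Put
\[
h_1=\chi,\qquad h_2=\phi,\qquad h_j=G*e_j\quad(j\ge3),
\]
and let $h_{j,z}$ be the translate of $h_j$ by $z$. Bessel's inequality gives
$\sum_{j\ge3}h_j^2\le\|G\|_2^2\ind_{B_{n+1}}$, so
$\sum_{j\ge1}h_j^2\le C\chi$. Define
\[
\tau_z=\inf\{t:M_t(\chi_z)=1\},\qquad
N^{j,z}_t=M_{t\wedge\tau_z}(h_{j,z}),\qquad
S_z=\sum_{j\ge1}\bigl(N^{j,z}_\infty\bigr)^2.
\]
The bounded linear map $M_\infty$ commutes with $L^2$-valued integrals, so
$\int e_j(x-z)\xi(x)\,dx=M_\infty(h_{j,z})$ for $j\ge3$. If $S_z<1$, then
$\tau_z=\infty$, and Parseval's identity gives
\[
M_\infty(\phi_z)^2+\int_{B_n(z)}\xi^2\,dx\le S_z.
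\]
Since $\phi$ is bounded, there is a constant $\eta\in(0,1)$ such that, almost
surely, $S_z\ge\eta$ at every bad site $z$.

Next we estimate $E\prod_{z\in F}S_z$. By \eqref{weak},
$R_{\tau_z}(\chi_z)\le C$. Hence, for a constant $C_0$,
\[
\sum_{j\ge1}[N^{j,z}]_\infty
=\gamma R_{\tau_z}\Bigl(\sum_{j\ge1}h_{j,z}^2\Bigr)\le C_0\gamma.
\]
For $J<\infty$ it follows that
\[
Z^z_t=C_0\gamma+\sum_{j\le J}\bigl((N^{j,z}_t)^2-[N^{j,z}]_t\bigr)
\]
is a continuous local martingale with
$Z^z_t\ge\sum_{j\le J}(N_t^{j,z})^2$. For distinct $z,z'\in F$ we have
$h_{i,z}h_{j,z'}=0$ for all $i$ and $j$, so $[Z^z,Z^{z'}]=0$ by \eqref{cov}.
Therefore $\prod_{z\in F}Z^z_t$ is a nonnegative local martingale started at
$(C_0\gamma)^k$. Letting $t\to\infty$ and then $J\to\infty$, we get from
Fatou's lemma
\[
E\prod_{z\in F}S_z\le(C_0\gamma)^k.
\]
Markov's inequality now proves the lemma with $C=C_0/\eta$.
\end{proof}

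\subsection{Proof of survival}

\begin{proof}[Proof of Proposition~\ref{prop:surv}]
Among any $k$ sites of $\bZ^2$, at least $k/(2n+4)^2$ lie in one residue
class modulo $2n+4$. So if $C\gamma<1$, Lemma~\ref{lem:bad} shows that $k$
given sites are all bad with probability at most $p^k$, where
$p=(C\gamma)^{1/(2n+4)^2}$.

Let $A$ be the event that there is an infinite self-avoiding nearest-neighbor
path $0=z_0,z_1,z_2,\ldots$ of good sites. If $A$ fails, then either the
origin is bad or it is surrounded by a circuit of bad sites, with diagonal
steps allowed. There are at most $k8^k$ such circuits with $k$ sites. Hence
\[
P(A^c)\le p+\sum_{k\ge4}k(8p)^k\longrightarrow0\qquad\text{as }\gamma\to0.
\]

Suppose that $A$ occurs and that $X$ dies out. Then $R_\infty$ is a finite
measure, so $R_\infty(B_{n-2}(z_i))\le\delta$ for some $i$. Since
$B_{n-2}(z_{j-1})\subset B_{n-1}(z_j)$ for every $j\ge1$, we can apply
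Lemma~\ref{lem:prop} at $z_i,z_{i-1},\ldots,z_0$ in turn. The last
application gives $\mu(B_{n-1})\le\delta\le\frac1{16}$, whereas
$\mu(B_{n-1})\ge\pi/4$. So $X$ survives almost surely on $A$.
\end{proof}

\section{Proof of extinction when $d=2$ or $3$}\label{sec:ext}

Let $w(x)=\prod_{i=1}^d(\cosh x_i)^{-1}$, and put
\[
a=\int w\,dx=\pi^d,\qquad b=\half\int w^2\,dx=2^{d-1},\qquad
\theta_0=\frac{b}{a+(2a+b)^2}.
\]

\begin{prop}\label{prop:ext}
If $0\le\theta<\theta_0$, then $E|R_\infty|\le|\mu|/(\theta_0-\theta)$, and
$X$ dies out almost surely.
\end{prop}

\begin{proof}
Since $\Delta w\le3w$, the function $\psi=2w-\half\Delta w+\half w^2$ is
nonnegative. Its integral is $2a+b$. Apply Lemma~\ref{lem:exp} with $T=0$,
$V=w_z$ and $k=\psi_z$, for which
$\half\Delta V+\theta V-\half V^2+k=(2+\theta)w_z$. As
$y-\half y^2\le1-e^{-y}\le y$ for $y\ge0$, we obtain
\[
E\bigl[R_t(\psi_z)-\half R_t(\psi_z)^2\bigr]
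\le E\bigl[1-e^{-X_t(w_z)-R_t(\psi_z)}\bigr]
\le\mu(w_z)+(2+\theta)ER_t(w_z).
\]
Integrate over $z\in\bR^d$. By Young's inequality,
$\int R_t(\psi_z)^2\,dz\le(2a+b)^2\|L_t\|_2^2$, and so
\[
(2a+b)E|R_t|-\half(2a+b)^2E\|L_t\|_2^2\le a|\mu|+(2+\theta)a\,E|R_t|.
\]
All terms are finite. Cancel $2aE|R_t|$ and use \eqref{balance}:
\[
b\,E|R_t|\le\bigl(a+(2a+b)^2\bigr)\bigl(|\mu|+\theta E|R_t|\bigr).
\]
This says that $(\theta_0-\theta)E|R_t|\le|\mu|$. Let $t\to\infty$ and apply
Corollary~\ref{cor:surv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d=1$ is Proposition~\ref{prop:d1}. For $d=2,3$ put
$\theta_c(d)=\inf\{\theta:\Pi(\theta,\mu)>0\}$. By
Proposition~\ref{prop:univ}, this value is the same for all admissible
$\mu\ne0$, and (a) and (b) hold. Proposition~\ref{prop:surv} and the scaling
that precedes it give $\theta_c(d)<\infty$. Proposition~\ref{prop:ext} and
the monotonicity in $\theta$ give $\theta_c(d)\ge\theta_0>0$.
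\end{proof}

\end{document}
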